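\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=2.5cm, bottom=2.5cm, left=3.1cm, right=3.1cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HFred}{HF_{\mathrm{red}}}

\title{On the strongly characterising slopes of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A slope is strongly characterising for a knot $K$ in $S^3$ if the corresponding surgery on $K$ has no other description as surgery on a knot, along any slope. We show that for every non-trivial knot and every $q\geq 3$, all but finitely many slopes $p/q$ are strongly characterising, apart from those arising from the solid torus surgeries of Berge and Gabai, which never are. This strengthens McCoy's theorem that all but finitely many such slopes are characterising. The proof uses Heegaard Floer homology to find the slopes of all surgery descriptions of $p/q$-surgery on $K$ when $|p/q|\geq q+32g(K)$. This range is optimal up to the constant $32$.
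\end{abstract}
\maketitle

\section{Introduction}
Let $S^3_K(r)$ denote the result of $r$-surgery on a knot $K\subseteq S^3$. The slope $r$ is \emph{characterising} for $K$ if $K$ is the only knot $K'$ with $S^3_{K'}(r)\cong S^3_K(r)$.\footnote{The symbol $\cong$ always refers to an orientation-preserving homeomorphism. Slopes $p/q$ are written in lowest terms with $q\geq 1$.} Kronheimer, Mrowka, Ozsv\'ath and Szab\'o proved that all slopes are characterising for the unknot \cite{KMOS}, and Lackenby found infinitely many characterising slopes for an arbitrary knot \cite{Lackenby}. McCoy then showed that, for a hyperbolic knot, all but finitely many slopes $p/q$ with $q\geq3$ are characterising \cite{McCoyHyp}. Using work of Sorya \cite{Sorya}, he later extended this to all knots \cite[Theorem~1.2]{McCoyHFK}. Integer slopes have to be excluded, as Baker and Motegi have constructed hyperbolic knots for which none of them is characterising \cite{BakerMotegi}.

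These theorems assume that the slope is known in advance. Following Kegel and Schmalian \cite{KS}, we call $r$ \emph{strongly characterising} for $K$ if $S^3_{K'}(r')\cong S^3_K(r)$ forces both $K'=K$ and $r'=r$. Using linking forms and quadratic reciprocity, they showed that every non-trivial knot has infinitely many strongly characterising slopes. The slopes they find for a general knot have large denominators.

\begin{ques}[cf.\ Question~1.5 of \cite{KS}]\label{ques}
Which slopes are strongly characterising for a given non-trivial knot?
\end{ques}

Some slopes fail for every knot. Suppose that $P\subseteq S^1\times D^2$ is a knot of winding number $w\geq2$ with a non-trivial surgery yielding a solid torus. Such knots were classified by Berge and Gabai \cite{Berge,Gabai}. Identify $S^1\times D^2$ with a neighbourhood of $K$ in the usual way, and let $p/q$ be the slope of the meridian of the new solid torus. Then $w^2$ divides $q$, and the satellite knot $P(K)$ satisfies
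\[
S^3_{P(K)}(w^2p/q)\cong S^3_K(p/q)
\]
\cite[Lemma~3.3]{Gordon}. We call such a $p/q$ a \emph{Berge--Gabai slope of winding number $w$}. For example, cabling gives the slopes $(q'kw\pm1)/(q'w^2)$, where $q'\geq1$ and $k$ is coprime to $w$. Our main result is that these satellites account for all the failures with a fixed denominator $q\geq3$ and a large numerator.

\begin{thm}\label{thm:main}
Let $K$ be a non-trivial knot of genus $g$. With finitely many exceptions, a slope $p/q$ with $q\geq3$ and $|p/q|\geq q+32g$ is strongly characterising for $K$ if and only if it is not a Berge--Gabai slope.
\end{thm}

This answers Question~\ref{ques} for all but finitely many slopes of each denominator $q\geq 3$, and the answer does not depend on the knot. In particular, if $q\geq3$ is square-free, then all but finitely many slopes $p/q$ are strongly characterising. For $L$-space knots we can include the smaller denominators. It was previously known that a hyperbolic $L$-space knot has infinitely many strongly characterising integer slopes \cite[Theorem~1.4]{KS}.

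\begin{thm}\label{thm:Lspace}
If a non-trivial knot has a positive $L$-space surgery, then all sufficiently large integers and half-integers are strongly characterising for it.
\end{thm}

For hyperbolic knots we also obtain the following strengthening of the main theorem of \cite{McCoyHyp}, with no lower bound on $|p/q|$.

\begin{cor}\label{cor:hyp}
Let $K$ be a hyperbolic knot. If $\kappa\in\Q$ is not the square of an integer, then there are only finitely many $r$ for which $S^3_K(r)$ is $\kappa r$-surgery on some knot. Moreover, for all but finitely many slopes $p/q$ with $q\geq3$, the only knot $K'$ for which $\pi_1(S^3_{K'}(p/q))$ is isomorphic to $\pi_1(S^3_K(p/q))$ is $K$.
\end{cor}

All three statements are deduced by combining the known results on characterising slopes with the next theorem, which has no exceptions and applies to every denominator.

\begin{thm}\label{thm:slope}
Let $K$ be a non-trivial knot of genus $g$ and suppose that $S^3_K(p/q)\cong S^3_{K'}(r')$. Assume that either
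\begin{enumerate}[(i)]
\item $|p/q|\geq q+32g$, or
\item $|p/q|\geq 32g$ and $r'$ is not an integer.
\end{enumerate}
Then $r'=w^2p/q$ for some integer $w\geq1$. If $w\geq2$, then $p/q$ is a Berge--Gabai slope of winding number $w$.
\end{thm}

Both ranges are optimal up to the constant $32$. A term linear in $g$ is needed because $(4g+2+1/q)$-surgery on the torus knot $T_{2,2g+1}$ is a lens space \cite{Moser}, and hence is obtained by infinitely many surgeries on the unknot. The term $q$ is needed in (i) and in Theorem~\ref{thm:main}, with coefficient one, because of the following examples. They apply to the figure-eight knot, for instance, and the slopes involved are not Berge--Gabai slopes when $q$ is square-free.

\begin{prop}\label{prop:sharp}
If $K$ can be unknotted by changing one positive crossing, then for every $q\geq1$ the manifold $S^3_K(q+3+1/q)$ is an integer surgery on a knot in $S^3$.
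\end{prop}

To prove Theorem~\ref{thm:slope}, we write the homology class of the core of the second surgery as $j$ times that of the first, and study how the correction terms change under translation by this class. Ni and Wu showed that these differences bound the rational genus and compute it for simple knots in lens spaces \cite{NiWuGenus}. We find that they must be small, which strongly constrains $j$. When $r'=\pm p/q'$ is not an integer, we then use the fact that the reduced Floer homology of a rational surgery comes in blocks of $q'$ copies. This repetition has been used to study surgeries in \cite{NiZhang,Gainullin,McCoyTorus}. When $r'$ is an integer, we construct the required knot in the solid torus directly. This step builds on Rasmussen's study of $L$-space homology sphere surgeries on simple knots \cite{Rasmussen}.

Two things are not settled here. At a Berge--Gabai slope we determine the possible slopes $r'$, but we do not show that $K'$ has to be the satellite $P(K)$. Also, although Theorem~\ref{thm:slope} shows that a large half-integer slope is strongly characterising as soon as it is characterising, we do not produce any new characterising slopes.

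\section{The proof}
We write $U$ for the unknot, and by the \emph{core} of a surgery we mean the core of the filling solid torus. If surgery on a knot in a solid torus yields a solid torus, then the knot and the core have the same winding number. Indeed, both are determined by the quotient of the first homology of their common exterior by the image of the inner boundary torus. For a function $f\colon\Z/p\to\Q$ and an integer $j$, we put
\[
\nabla_jf(i)=f(i+j)-f(i)\quad\text{and}\quad W_j(f)=\max\nabla_jf-\min\nabla_jf.
\]

\subsection{Heegaard Floer homology of surgeries}
We use coefficients in $\Z/2$. For a knot $J$ and $p/q>0$, the spin$^c$ structures on $S^3_J(p/q)$ have a standard labelling by $\Z/p$ \cite{OSRational}. Adding $1$ to a label corresponds to adding the Poincar\'e dual of the suitably oriented core, and conjugation is given by $i\mapsto q-1-i$. We need the following consequences of the mapping cone formula \cite[Theorem~1.1]{OSRational}. Part (b) is \cite[Proposition~1.6]{NiWuCosmetic}. For (a) and (c), see \cite{NiWuCosmetic} and \cite[Sections~2 and~3]{Gainullin}.

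\begin{thm}\label{thm:HF}
To each knot $J\subseteq S^3$ are associated non-negative integers $V_s(J)$, for $s\geq0$, and $a_s(J)$, for $s\in\Z$, with the following properties. Put $b_s(J)=a_s(J)+V_{|s|}(J)$.
\begin{enumerate}[(a)]
\item We have $V_s(J)-V_{s+1}(J)\in\{0,1\}$, and $b_s(J)=0$ for $|s|\geq g(J)$. If $J$ is non-trivial, then some $b_s(J)$ is non-zero.
\item Given $p/q>0$ and $i\in\Z/p$, let $\sigma(i)$ be the least value of $|\lfloor n/q\rfloor|$ over all integers $n\equiv i\pmod p$, and put $v_J(i)=V_{\sigma(i)}(J)$. Then
\[
d(S^3_J(p/q),i)=d(S^3_U(p/q),i)-2v_J(i).
\]
\item With the same notation,
\[
\dim\HFred(S^3_J(p/q),i)+v_J(i)=\sum_{n\equiv i\ (\mathrm{mod}\ p)}b_{\lfloor n/q\rfloor}(J).
\]
\end{enumerate}
\end{thm}

Here $a_s(J)$ is the dimension of the reduced part of $H_*(A_s^+)$. Parts (a) and (c) hold, with the same proofs, for knots in any integer homology sphere which is an $L$-space, since the mapping cone formula and genus detection \cite{Ni} are available there.

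Let $F_{p,q}(i)=\frac12d(S^3_U(p/q),i)$. The recursive formula for these numbers \cite[Proposition~4.8]{OSAbsolute} gives $\nabla_qF_{p,q}(i)=(2i+1-p)/2p$ for $0\leq i<p$. Hence for $1\leq j<p$ we have
\begin{equation}\label{eq:second}
\nabla_q\nabla_jF_{p,q}(i)=
\begin{cases}
j/p-1&\text{if }i\in\{-j,\dots,-1\},\\
j/p&\text{otherwise.}
\end{cases}
\end{equation}
If $q^*$ is an inverse of $q$ modulo $p$, it follows that for all integers $a$ and $b$,
\begin{equation}\label{eq:mod1}
\nabla_a\nabla_bF_{p,q}\equiv abq^*/p\pmod 1.
\end{equation}
Each function $f=F_{p,q}-v_J$ is invariant under conjugation, so $W_j(f)=2\max\nabla_jf$.

\begin{lem}\label{lem:width}
For any knot $J$ and any slope $p/q$ with $p\geq2$, we have $W_1(F_{p,q}-v_J)<1+1/q$.
\end{lem}
\begin{proof}
The function $\nabla_1F_{p,q}$ has mean zero, so \eqref{eq:second} gives
\[
\nabla_1F_{p,q}(sq-1)=\frac{2s-1-p}{2p}<\frac12\quad\text{for }1\leq s\leq p.
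\]
Thus $\nabla_1(F_{p,q}-v_J)(i)<1/2$ unless $v_J(i+1)<v_J(i)$. Since $\sigma$ changes by at most one at each step, in the latter case $v_J(i+1)=v_J(i)-1$, and $\sigma(i)=s-1$ and $\sigma(i+1)=s$ for some $s\geq1$. An integer $n$ realising $\sigma(i)$ must then equal $sq-1$. As $sq-p$ also represents $i+1$, we have $\lfloor(sq-p)/q\rfloor\leq-s$, that is, $(2s-1)q<p$. Therefore
\[
\nabla_1(F_{p,q}-v_J)(i)=\frac12+\frac{2s-1}{2p}<\frac12+\frac1{2q}.\qedhere
\]
\end{proof}

\subsection{The homology class of the second core}\label{sec:class}
From here until the end of Section~\ref{sec:integer}, we fix a non-trivial knot $K$ of genus $g$, a slope $p/q\geq32g$ and a homeomorphism $S^3_K(p/q)\cong S^3_{K'}(r')$. By considering first homology, $r'=\eps p/q'$ with $\eps=\pm1$ and $q'\geq1$. Let $J$ be $K'$ if $\eps=1$ and its mirror image if $\eps=-1$, so that $S^3_J(p/q')\cong\eps S^3_K(p/q)$. We abbreviate $F=F_{p,q}$ and $F'=F_{p,q'}$. The function $v_K$ always refers to the slope $p/q$, and the corresponding function for any other knot refers to $p/q'$. By Theorem~\ref{thm:HF}, $v_K$ is supported on the image in $\Z/p$ of
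\[
I=\{-(g-1)q,\dots,gq-1\}.
\]

The homeomorphism induces an affine bijection $\phi(i)=ji+i_0$ of $\Z/p$ which matches up the dimensions of the reduced Floer homology groups and satisfies
\begin{equation}\label{eq:match}
F'-v_J=\eps\,(F-v_K)\circ\phi.
\end{equation}
Here $j$ is coprime to $p$, and after composing with conjugation we may assume that $1\leq j\leq p/2$. Applying $\nabla_1\nabla_1$ to \eqref{eq:match} and using \eqref{eq:mod1} recovers the usual linking form condition
\begin{equation}\label{eq:link}
q'j^2\equiv\eps q\pmod p.
\end{equation}
Our aim is to show that this congruence is an equality.

Let $A=\nabla_jF$ and $z_t=A(-t)$, and put
\[
\theta=\max_{1\leq t\leq j}z_t-\min_{1\leq t\leq j}z_t.
\]
Travel around $\Z/p$ in steps of $q$. By \eqref{eq:second}, $A$ falls by $1-j/p$ on the steps starting in $\{-j,\dots,-1\}$ and rises by $j/p$ on all the others. Its maximum is attained just before a fall and its minimum just after one, so
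\begin{equation}\label{eq:Wtheta}
W_j(F)=1+\theta-j/p.
\end{equation}

\begin{lem}\label{lem:theta}
We have $\theta<1/q'+(2g+1)j/p$.
\end{lem}
\begin{proof}
Suppose that $A$ attains its maximum at $i\in\{-j,\dots,-1\}$. The step arriving at $i$ is a rise, so $i-q<-j$. Hence $i_1=i-gq$ satisfies $gq-p\leq i_1<i_1+j<-(g-1)q$, and $v_K$ vanishes at both $i_1$ and $i_1+j$. Thus
\[
\nabla_j(F-v_K)(i_1)=A(i_1)\geq\max A-gj/p,
\]
which gives $W_j(F-v_K)\geq W_j(F)-2gj/p$. On the other hand, $W_j(F-v_K)=W_1(F'-v_J)<1+1/q'$ by \eqref{eq:match} and Lemma~\ref{lem:width}. Now apply \eqref{eq:Wtheta}.
\end{proof}

To bound $\theta$ from below we remove the linear drift in $A$. For $1\leq t\leq p$, let $y(t)=z_t+tj/pq$. Then \eqref{eq:second} becomes
\begin{equation}\label{eq:y}
\begin{aligned}
y(t+q)-y(t)&=[\,t+q\leq j\,]&&\text{for }1\leq t\leq p-q,\\
y(t+p-q)-y(t)&=j/q-[\,t\leq j\,]&&\text{for }1\leq t\leq q,
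\end{aligned}
\end{equation}
where a bracket is $1$ if the inequality inside it holds and $0$ otherwise. Writing $qq^*-pp^*=1$, we also get from \eqref{eq:mod1} that
\begin{equation}\label{eq:ymod}
y(t+1)-y(t)\equiv-jp^*/q\pmod1.
\end{equation}
Let $\theta_0$ be the difference between the largest and smallest of $y(1),\dots,y(j)$. Clearly
\begin{equation}\label{eq:theta0}
|\theta-\theta_0|<j^2/pq.
\end{equation}

\begin{lem}\label{lem:j}
If $q'\geq2$ or $p/q\geq q+32g$, then $j\leq q$.
\end{lem}
\begin{proof}
Suppose that $x=j/q>1$ and let $\delta=\gcd(j,q)$. By \eqref{eq:ymod}, the numbers $y(1),\dots,y(q)$ take at least $q/\delta$ distinct values in a coset of $(\delta/q)\Z$. So the largest of them, $y(t)$ say, exceeds the smallest by at least $1-\delta/q$. By \eqref{eq:y} we have $y(t+p-q)=y(t)+x-1$, and this value is unchanged if we repeatedly subtract $q$ from $t+p-q$ until we first enter $\{1,\dots,j\}$. Therefore $\theta_0\geq x-\delta/q$. With \eqref{eq:theta0} and Lemma~\ref{lem:theta}, this yields
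\begin{equation}\label{eq:x}
x-\frac\delta q<\frac1{q'}+x(2g+1+x)\frac qp.
\end{equation}
Since $(2g+1)q/p\leq3/32$ and $xq/p\leq1/2$, we first obtain $x-1<1+19x/32$, so $x<5$. The last term of \eqref{eq:x} is then at most $x/4$, and so
\begin{equation}\label{eq:x2}
3x/4<1/q'+\delta/q.
\end{equation}
In particular $x<3$. If $2<x<3$, then $\delta\leq q/2$, contradicting \eqref{eq:x2}. Hence $x\leq2$. As $\delta\leq j-q$, \eqref{eq:x2} now gives $1/q'>1-x/4\geq1/2$. Thus $q'=1$.

By hypothesis, we must then have $p/q\geq q+32g$. Write $j=q+e$, where $1\leq e\leq q$. Multiplying \eqref{eq:x} by $q$ and using $jq<2p$ shows that $e\leq\delta+4g+5$. By \eqref{eq:link}, the positive integer $j^2-\eps q$ is divisible by the coprime integers $p$ and $\delta$, so
\[
\delta q(q+32g)\leq\delta p\leq j^2+q\leq q(q+3e+1).
\]
It follows that $32\delta g\leq3e+1\leq3\delta+12g+16\leq31\delta g$, which is absurd.
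\end{proof}

\subsection{Non-integer surgeries}
In this section we assume that $q'\geq2$, so that $j\leq q$. Define $k$ by $1\leq k\leq p/2$ and $kq\equiv\pm j\pmod p$. Note that $k=1$ if and only if $j=q$, and that \eqref{eq:link} implies
\begin{equation}\label{eq:jk}
q'jk\equiv\pm1\pmod p.
\end{equation}

\begin{lem}\label{lem:torus}
If $j,k\geq2$, then $j$ and $k$ are coprime and $p=q'jk\pm1$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:theta} gives $\theta<1/q'+3/32<2/3$. So by \eqref{eq:mod1} there is a sign $\eta$ such that each of the $j-1$ differences $\eta(z_{t+1}-z_t)$, $1\leq t<j$, is either $k/p$ or $k/p-1$. Call these differences \emph{short} and \emph{long} respectively.

Suppose that there are $h\geq1$ long differences. Then $\theta\geq1-k/p\geq1/2$, which forces $q'=2$ and $k/p>1/3$. Since $\theta<2/3$, short and long differences must alternate, and so $2h-1\geq\max\{1,j-3\}\geq j/4$. The integer $u=p-2k$ is positive, as $p$ is odd. Summing from the first long difference to the last gives
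\[
\theta\geq h\Big(1-\frac kp\Big)-(h-1)\frac kp=\frac12+\frac{(2h-1)u}{2p}\geq\frac12+\frac{ju}{8p}.
\]
By Lemma~\ref{lem:theta}, $u<8(2g+1)\leq24g$. Thus $2\leq uj<24gq<p-1$. But $uj\equiv\pm1\pmod p$ by \eqref{eq:jk}, a contradiction.

So all the differences are short, and $\theta=(j-1)k/p$. Start at $-1$ and travel in steps of $q$ until the first return to $\{-j,\dots,-1\}$, say at $-t$ after $n$ steps. Then $z_t-z_1=nj/p-1$, so $p=nj-\eta(t-1)k$. As $j$ is coprime to $p$, it is coprime to $k$.

Since $kq>j$, we have $kq\geq p-j$ and hence $k\geq31g$. Lemma~\ref{lem:theta} now gives
\[
q'jk\Big(1-\frac1j-\frac3{31}\Big)<p.
\]
Thus $q'jk<93p/53<2p-1$ if $j\geq3$, and $q'jk<62p/25<3p-1$ if $j=2$. In the second case $q'jk$ is even, so it is not $2p\pm1$. The lemma follows from \eqref{eq:jk}.
\end{proof}

Let $R(i)=\dim\HFred(S^3_K(p/q),i)$. By a \emph{progression} we mean a sequence $i,i+j,\dots,i+(q'-1)j$ in $\Z/p$, which we identify with the function counting how often each element occurs in it.

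\begin{lem}\label{lem:blocks}
The function $R+v_K$ is a sum of progressions.
\end{lem}
\begin{proof}
Let $T$ be the positive torus knot $T_{j,k}$, which is the unknot if $j=1$ or $k=1$. We claim that there is a homeomorphism $S^3_T(p/q')\cong S^3_U(\eps p/q)$ carrying the class of the first core to $\pm j$ times that of the second. If $j,k\geq2$, view $T$ as a cable of $U$ with winding number $j$. By Lemma~\ref{lem:torus} and \cite[Section~7]{Gordon}, the surgery turns a neighbourhood of $U$ into a solid torus with meridian of slope $p/(q'j^2)$. By \eqref{eq:link}, Rolfsen twists along $U$ change this slope to $\eps p/q$. If $j=1$, the twists alone suffice. If $k=1$, then $j=q$ and $qq'\equiv\eps\pmod p$. In this case we exchange the two Heegaard solid tori, which takes the core to a meridian of $U$, whose class is $\pm q$ times that of the new core. This proves the claim.

Consequently there is a map $\psi(i)=ji+i_1$ with $F'-v_T=\eps F\circ\psi$. Comparing with \eqref{eq:match} shows that $\nabla_{i_1-i_0}F$ is integer-valued, so $i_1=i_0$ in $\Z/p$ by \eqref{eq:mod1}. Therefore $\psi=\phi$ and
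\begin{equation}\label{eq:v}
v_J=v_T+\eps\,v_K\circ\phi.
\end{equation}

Let $\beta_s(i)$ be the number of integers $n\equiv i\pmod p$ with $\lfloor n/q'\rfloor=s$. Each $\beta_s\circ\phi^{-1}$ is a progression, and Theorem~\ref{thm:HF}(c) for $J$ says that
\[
R\circ\phi+v_J=\sum_sb_s(J)\beta_s.
\]
Suppose that $L$ is a knot for which $v_L$ has a zero. The integers $n$ with $V_{|\lfloor n/q'\rfloor|}(L)>0$ then form an interval which misses a residue class, and so injects into $\Z/p$. Hence $v_L=\sum_sV_{|s|}(L)\beta_s$. Moreover, the values of $\sigma$ form an interval starting at $0$, so they include every $s$ with $V_s(L)>0$. It follows that if $v_L\leq v_{L'}$ for a knot $L'$, then $V_s(L)\leq V_s(L')$ for all $s$.

These remarks apply to $T$, because $(2g(T)-1)q'<p$. If $\eps=1$, then \eqref{eq:v} gives $v_T\leq v_J$ and
\[
(R+v_K)\circ\phi=\sum_s\big(a_s(J)+V_{|s|}(J)-V_{|s|}(T)\big)\beta_s.
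\]
If $\eps=-1$, then $v_J\leq v_T$, so the remarks also apply to $J$, and
\[
(R+v_K)\circ\phi=\sum_s\big(a_s(J)+V_{|s|}(T)-V_{|s|}(J)\big)\beta_s.
\]
In both cases the coefficients are non-negative integers.
\end{proof}

The next lemma is where the non-triviality of $K$ is essential.

\begin{lem}\label{lem:noninteger}
If $q'\geq2$, then $\eps=1$ and $q=q'j^2$. If moreover $j\geq2$, then $p/q$ is a Berge--Gabai slope of winding number $j$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:HF}(c), the function $R+v_K$ takes the value $b_{\lfloor n/q\rfloor}(K)$ at $n\in I$ and vanishes off the image of $I$. Since $|I|+j\leq2gq<p$, each progression given by Lemma~\ref{lem:blocks} lifts to an arithmetic progression of integers in $I$ with difference $j$. Hence
\[
\frac{X^{jq'}-1}{X^j-1}\quad\text{divides}\quad\frac{X^q-1}{X-1}\sum_sb_s(K)X^{qs}
\]
in $\Z[X,X^{-1}]$. So the Laurent polynomial $Q(Z)=(Z-1)\sum_sb_s(K)Z^s$ vanishes at $\zeta^q$ whenever $\zeta^{jq'}=1$ and $\zeta^j\neq1$. At least half of the $jq'$-th roots of unity are of this kind. Their $q$-th powers therefore include at least half of the $N$-th roots of unity, where $N=jq'/\gcd(q,jq')$. By Theorem~\ref{thm:HF}(a), $Q$ is non-zero and has at most $2g-1$ non-zero roots. Thus $N\leq4g-2$.

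Let $M=q/\gcd(q,jq')$, so that $Nq=Mjq'$. By \eqref{eq:link} we have $Njq=Mq'j^2\equiv\eps Mq$, and so $Nj\equiv\eps M\pmod p$. As $Nj+M<4gq<p$, it follows that $\eps=1$ and $M=Nj$. This gives $q=q'j^2$.

If $j\geq2$, then $j\neq q$ and so $k\geq2$. By Lemma~\ref{lem:torus}, $p/q=(q'kj\pm1)/(q'j^2)$ is the slope arising from a cable with winding number $j$.
\end{proof}

\subsection{Integer surgeries}\label{sec:integer}
Take meridian discs for the two Heegaard solid tori of a lens space whose boundaries intersect minimally. A knot formed from one arc in each disc is called \emph{simple}. Its genus can be read off from the correction terms.

\begin{thm}[{\cite[Section~5]{NiWuGenus}}]\label{thm:simple}
Let $B\subseteq S^3_U(p/q)$ be a simple knot representing $j$ times the class of the core, where $j$ is coprime to $p$. If $S$ is a minimal genus rational Seifert surface for $B$, then $1-\chi(S)/p=W_j(F_{p,q})$.
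\end{thm}

We also use Gabai's theorem on surgery in solid tori.

\begin{thm}[{\cite[Theorem~1.1]{Gabai}}]\label{thm:Gabai}
Let $H'$ be obtained by non-trivial surgery on a knot in a solid torus which does not lie in a ball. Then either $H'$ is a solid torus, or $\partial H'$ is incompressible, or $H'$ has a closed connected summand whose first homology is finite and non-trivial.
\end{thm}

\begin{lem}\label{lem:integer}
If $q'=1$ and $p/q\geq q+32g$, then $\eps=1$ and $q=j^2$. If moreover $j\geq2$, then $p/q$ is a Berge--Gabai slope of winding number $j$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:j} gives $|j^2-\eps q|\leq q^2+q<p$, so the first statement follows from \eqref{eq:link}. Assume from now on that $j\geq2$.

By \eqref{eq:ymod}, the numbers $y(1),\dots,y(j)$ differ by multiples of $1/j$ and are distinct modulo $1$. So $\theta_0$ is a multiple of $1/j$ but not an integer. By \eqref{eq:theta0} and Lemma~\ref{lem:theta}, we have $\theta_0<1+(2g+2)j/p<1+1/j$. Hence $\theta_0\leq1-1/j$. Since $j<q$, the relations \eqref{eq:y} show that $y$ descends to a function on $\Z/q$ which is determined, up to an additive constant, by the residue of $p$ modulo $q$. Thus $\theta_0$ is unchanged when $p$ is replaced by $p_n=p+nq$, for any $n\geq0$. Formulas \eqref{eq:Wtheta} and \eqref{eq:theta0} involve only the lens space, so they apply with $p_n$ in place of $p$ and give
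\begin{equation}\label{eq:Wn}
W_j(F_{p_n,q})<2\quad\text{for all }n\geq0.
\end{equation}

Let $H$ be the filling solid torus of $S^3_K(p/q)$, and let $\mu,\lambda\subseteq\partial H$ be the meridian and longitude of $K$. The curve $m=p\mu+q\lambda$ bounds a disc $D$ in $H$. Choose a flat metric on $\partial H$ and take all these curves to be geodesics. As $\mu$ meets $m$ in $q>j$ points, there is an embedded subarc $\alpha$ of $\mu$ which starts on $m$ and ends at its $j$-th return to $m$. Join the ends of $\alpha$ by an arc in $D$ and push the result into the interior of $H$. This gives a knot $B$ of winding number $j$.

Let $\lambda_n=\lambda-n\mu$, so that $m=p_n\mu+q\lambda_n$. Filling $H$ along $\lambda_n$ gives the lens space $L_n=S^3_U(p_n/q)$. The direction of $\lambda_n$ tends to that of $\mu$. So for large $n$, a small isotopy keeping the ends of $\alpha$ on $m$ moves $\alpha$ into a curve of slope $\lambda_n$. Hence $B$ is a simple knot in $L_n$ for all large $n$.

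The first homology of the exterior of $B$ in $H$ is freely generated by a longitude $\ell$ of $H$ and a meridian $m_B$ of $B$. In this group $m=jm_B$, and $B$ has a longitude homologous to $j\ell$. With suitable orientations, $\mu=q\ell+am$ for some $a$ coprime to $q$, and so $\mu=j(j\ell+am_B)$. The primitive class $j\ell+am_B$ is represented by an integer slope on $B$. Let $H'$ be the result of surgery on $B\subseteq H$ along this slope. Then $H_1(H')$ is infinite cyclic, and we may identify it with $\Z$ so that $\ell=a$ and $m=-q$. Thus $H_1(\partial H')\to H_1(H')$ is surjective, with kernel generated by $\mu$. Filling $H'$ along $\lambda_n$ therefore gives an integer homology sphere $\Sigma_n$.

Reversing the surgery exhibits $L_n$ as $\pm p_n$-surgery on a knot in $\Sigma_n$, of genus $g_n$ say, whose exterior is that of $B\subseteq L_n$. For large $n$, Theorem~\ref{thm:simple} and \eqref{eq:Wn} show that $2g_n-1<p_n$. Every integer $s\equiv g_n\pmod{p_n}$ then satisfies $|s|\geq g_n$, so the mapping cone formula identifies the Floer homology of $\pm L_n$ in this spin$^c$ structure with that of $\pm\Sigma_n$. Hence $\Sigma_n$ is an $L$-space for all large $n$.

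Now $H'$ is the exterior of a knot $C\subseteq\Sigma_n$ with meridian $\lambda_n$ and longitude $\mu$, and $\Sigma_{n+2}$ is $\pm1/2$-surgery on $C$. After reversing orientations if necessary, Theorem~\ref{thm:HF}(c) gives $V_0(C)=2\sum_sb_s(C)$. Since $b_0(C)\geq V_0(C)$, all the $b_s(C)$ vanish, and so $C$ is trivial. In other words, $\mu$ bounds a disc in $H'$. As $H_1(H')$ is torsion-free, Theorem~\ref{thm:Gabai} shows that $H'$ is a solid torus with meridian $\mu$. We may therefore identify $H'$ with a neighbourhood of $K$. The core of the surgery on $B$ is a knot in $H'$ of winding number $j$, and it has a surgery yielding $H$, whose meridian has slope $p/q$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
The statement is invariant under taking mirror images, so we may assume that $p>0$ and adopt the notation of Section~\ref{sec:class}. If $q'\geq2$, then Lemma~\ref{lem:noninteger} applies. If $q'=1$, then hypothesis (i) holds and Lemma~\ref{lem:integer} applies. In both cases the conclusion holds with $w=j$.
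\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:Lspace}]
We saw in the introduction that a Berge--Gabai slope is never strongly characterising. By Theorem~\ref{thm:slope}, any other slope with $|p/q|\geq q+32g$ is strongly characterising as soon as it is characterising. All but finitely many slopes with $q\geq3$ are characterising for $K$ \cite[Theorem~1.2]{McCoyHFK}, which gives Theorem~\ref{thm:main}. If $K$ has a positive $L$-space surgery, then every sufficiently large positive slope is characterising \cite[Theorem~1.7]{McCoyHFK}. As the denominator of a Berge--Gabai slope is at least $4$, this gives Theorem~\ref{thm:Lspace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
After discarding finitely many slopes, we may assume that $r=p/q$ is non-zero and that $S^3_K(r)$ is hyperbolic. We use two facts from \cite[Section~2]{McCoyHyp}, the second of which is due to Lackenby \cite{Lackenby}. First, if $S^3_{K'}(r')$ is hyperbolic, then it is $r'/w^2$-surgery on a hyperbolic knot for some integer $w\geq1$. Second, there is a constant $C$, depending only on $K$, such that if $S^3_K(r)$ is $r''$-surgery on a hyperbolic knot and the denominators of $r$ and $r''$ both exceed $C$, then $r''=r$.

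Suppose that $S^3_K(r)\cong S^3_{K'}(\kappa r)$. The first fact provides a slope $r''=\kappa r/w^2$, and $r''\neq r$ by the assumption on $\kappa$. Since $r''$ has numerator $\pm p$, its denominator is $qw^2/|\kappa|$. The second fact then bounds $q$ in terms of $K$ and $\kappa$. By Theorem~\ref{thm:slope} we also have $|p/q|<q+32g(K)$, leaving finitely many possibilities for $r$.

If $S^3_K(r)$ and $S^3_{K'}(r)$ have isomorphic fundamental groups, then they are homeomorphic, by geometrisation and Mostow rigidity. An orientation-reversing homeomorphism exhibits $S^3_K(r)$ as $(-r)$-surgery on the mirror image of $K'$, and the case $\kappa=-1$ shows that this happens for only finitely many $r$. For orientation-preserving homeomorphisms, the main theorem of \cite{McCoyHyp} gives $K'=K$ for all but finitely many $r$ with $q\geq3$.
\end{proof}

The remaining construction elaborates on the twisting argument of \cite[Section~2]{KS}.

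\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By a Rolfsen twist, $Y=S^3_K(q+3+1/q)$ is obtained by surgery on the union of $K$ and a meridian $\mu$, with coefficients $3+1/q$ and $-1/q$ respectively. Near the unknotting crossing, draw this link as the $3$-braid $\sigma_1\sigma_2^2$, where $\sigma_1$ is the crossing and the third strand closes up to form $\mu$. Let $\gamma$ be a circle around the three strands. Performing $(+1)$-surgery on $\gamma$ inserts a negative full twist. The full twist on three strands is $(\sigma_1\sigma_2^2)^2$, so the braid becomes $\sigma_2^{-2}\sigma_1^{-1}$. The crossing has been changed and the third strand is still a meridian, so the link is now a Hopf link. Since $\gamma$ has linking number $2$ with $K$ and $1$ with $\mu$, the new coefficients are $-(q-1)/q$ and $-(q+1)/q$. The resulting lens space has first homology of order $|(q-1)(q+1)-q^2|=1$, so it is $S^3$. Thus an integer surgery on $\gamma\subseteq Y$ yields $S^3$, and reversing this surgery proves the proposition.
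\end{proof}

\end{document}
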